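\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\,{\mathrm{d}}}
\newcommand{\dx}{\,{\mathrm{d}x}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Hellinger stability for nonlocal cross-diffusion systems]{Weak--weak stability for nonlocal \\ cross-diffusion systems \\ via the Hellinger distance alone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the weak--weak stability theorem of J\"ungel, Nguy\~{\^e}n, and Sun for nonlocal cross-diffusion systems on the torus with kernel gradients in $L^{d,\infty}$, $d\ge2$. The Hellinger distance between two weak solutions is shown to satisfy a closed Gronwall inequality, because its own dissipation absorbs the nonlocal term. The interaction energy of the difference is then bounded by the squared Hellinger distance at each fixed time. The only approximation is one convolution in space. The resulting estimate is stronger than the original one, and it requires neither symmetry nor positive semidefiniteness of the kernel.
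\end{abstract}

\maketitle

\section{Introduction}

Populations or ions that diffuse and interact at a distance can be described by the equations
\begin{align}\label{1.eq}
  \pa_t u_i = \Delta u_i + \diver(u_i\na p_i[u]), \quad
  p_i[u] = \sum_{j=1}^n K_{ij}*u_j, \quad u_i(0)=u_{i,0},
\end{align}
for the densities $u=(u_1,\ldots,u_n)$ on the torus $\T^d=\R^d/\mathbb Z^d$. We are interested in singular kernels with $\na K_{ij}\in L^{d,\infty}$, such as the two-dimensional Coulomb kernel. Define the squared Hellinger distance, the interaction energy, and its dissipation by
\begin{gather*}
  \mathcal H[u|v] = \sum_{i=1}^n\int_{\T^d}(\sqrt{u_i}-\sqrt{v_i})^2\dx, \\
  \mathcal P[w] = \frac12\sum_{i=1}^n\int_{\T^d}w_i\,p_i[w]\dx, \qquad
  \mathcal D[w] = \sum_{i=1}^n\int_{\T^d}\na w_i\cdot\na p_i[w]\dx,
\end{gather*}
and set $\mathcal M_\lambda[u|v]=\mathcal H[u|v]+\lambda\mathcal P[u-v]$. For symmetric, positive semidefinite kernels, J\"ungel, Nguy\~{\^e}n, and Sun \cite[Theorem 5]{JNS26} proved that weak solutions $u$, $v$ with finite entropy and time-integrable Fisher information satisfy
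\begin{align}\label{1.stab}
  \mathcal M_\lambda[u(t)|v(t)] + c\int_0^t\mathcal D[u-v]\dd s
  \le C_T\mathcal M_\lambda[u_0|v_0]
\end{align}
for some $\lambda,c,C_T>0$. In particular, such solutions are unique. We give a simpler proof of this theorem.

Let us place the result in the literature. Existence and weak--strong uniqueness for \eqref{1.eq} were studied in \cite{JPZ22}. In the plane, uniqueness of solutions with integrable Fisher information is known for the vorticity equation \cite{FHM14}, and uniqueness of free-energy solutions is known for the Keller--Segel equation \cite{EgMi16}. These proofs use renormalization and smoothing at positive times. Divergence-free force kernels in $L^{d,\infty}$ are treated in \cite{RZZ25} by probabilistic methods. To our knowledge, the only previous proof of \eqref{1.stab} is that of \cite[Secs.~4--6]{JNS26}. It couples the evolutions of $\mathcal H$ and $\mathcal P$. To justify the computation, one solves a system with regularized kernels, compares its solution with $u$ through a renormalized formulation, estimates the error caused by the different kernels, and removes the regularization by compactness.

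None of these steps is needed here. We explain the idea for $n=1$ and smooth positive solutions. Let $w=u-v$, and write $\|\cdot\|_q$ for the norm of $L^q(\T^d)$. As in \cite{JNS26}, we start from
\begin{align}\label{1.H}
  \frac{\mathrm d}{\mathrm dt}\mathcal H[u|v]
  + \frac14\int_{\T^d}\sqrt{uv}\,\Big|\na\log\frac uv\Big|^2\dx
  \le \frac14\int_{\T^d}\sqrt{uv}\,|\na p[w]|^2\dx.
\end{align}
The proof rests on three observations. First, the dissipation in \eqref{1.H}, which is discarded in \cite{JNS26}, controls $\|\na w\|_1^2$ up to a Gronwall term, since
\begin{align}\label{1.id}
  \na(u-v) = \sqrt{uv}\,\na\log\frac uv
  + 2(\sqrt u-\sqrt v)\na(\sqrt u+\sqrt v).
\end{align}
Second, the right-hand side of \eqref{1.H} costs only one power of $\|\na w\|_1$. We estimate one factor $\na p[w]$ in $L^\infty$, and in the other we move the convolution onto the weight:
\begin{align*}
  \int_{\T^d}(u+v)|\na p[w]|^2\dx
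  \le C\|\na w\|_1\,\|u+v\|_{W^{1,1}}\|w\|_1.
\end{align*}
Here $\|w\|_1^2\le C\mathcal H[u|v]$, and $\|u+v\|_{W^{1,1}}^2$ is integrable in time. Thus, Young's inequality closes \eqref{1.H} without any sign or smallness condition. Third, $|\mathcal P[w]|\le C\mathcal H[u|v]$ for densities of bounded entropy, so the interaction energy never has to be differentiated.

Besides \eqref{1.H}, we take from \cite{JNS26} the idea of bounding the drift by the Fisher information and the potential by the entropy. Deducing nonlinear stability from a distance estimate for linear equations with different drifts is a known strategy; see \cite{BRS16}. We justify the linear estimate by mollifying density and flux together, a standard device for continuity equations \cite[Sec.~8.1]{AGS08}. The third observation is an instance of Schur's test. No result of \cite{JNS26} is used in the proofs, and we do not revisit its further results on existence, decay, and bounded kernels.

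Section \ref{sec.main} contains the precise statements, and Section \ref{sec.prep} the estimates for the drift. The stability of the Hellinger distance is proved in Section \ref{sec.hell}, and \eqref{1.stab} is deduced in Section \ref{sec.ener}.

\section{Main results}\label{sec.main}

We set $\|k\|_{d,\infty}=\sup_{r>0}r|\{|k|>r\}|^{1/d}$. For $f=(f_1,\ldots,f_n)$, we write $\|f\|_1=\sum_i\|f_i\|_1$ and $\|\na f\|_1=\sum_i\|\na f_i\|_1$.

\begin{assumption}[Matrix kernel]\label{ass.kern}
We have $d\ge2$, and each $K_{ij}\in L^1(\T^d)$ has zero mean and satisfies $\|\na K_{ij}\|_{d,\infty}\le\kappa$, where $0<\kappa<\infty$.
\end{assumption}

\begin{assumption}[Initial data]\label{ass.init}
Each $u_{i,0}$ is nonnegative, has positive mass, and satisfies $u_{i,0}\log u_{i,0}\in L^1(\T^d)$.
\end{assumption}

The kernel is called \emph{positive semidefinite} if $\mathcal P\ge0$ on $L^2(\T^d;\R^n)$. In \cite{JNS26}, this property and the symmetry $K_{ij}(x)=K_{ji}(-x)$ are assumed in addition.

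\begin{definition}[Weak solution]\label{def.sol}
We call $u$ a \emph{weak solution} to \eqref{1.eq} on $(0,T)$ if, for each $i$, we have $u_i\ge0$, $\|u_i(t)\|_1=\|u_{i,0}\|_1$ for a.e.\ $t$, $\na\sqrt{u_i}\in L^2((0,T)\times\T^d)$, and
\begin{align*}
  \int_0^T\int_{\T^d}u_i\pa_t\varphi\dx\dd t + \int_{\T^d}u_{i,0}\varphi(0)\dx
  = \int_0^T\int_{\T^d}(\na u_i+u_i\na p_i[u])\cdot\na\varphi\dx\dd t
\end{align*}
for all $\varphi\in C^\infty([0,T]\times\T^d)$ with $\varphi(T)=0$.
\end{definition}

The flux is integrable by \eqref{3.elem} and \eqref{3.drift} below. Every entropy--Fisher weak solution in the sense of \cite[Definition 3]{JNS26} is a weak solution in this sense.

Given two weak solutions $u$ and $v$, whose masses may differ, we denote by $M$ the largest of their $2n$ masses and by
\begin{align*}
  \mathcal I(t) = \sum_{i=1}^n\big(\|\na\sqrt{u_i(t)}\|_2^2
  + \|\na\sqrt{v_i(t)}\|_2^2\big)
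\end{align*}
their total Fisher information, so that $\mathcal I\in L^1(0,T)$. Throughout, $C$ denotes positive constants depending only on $d$, $n$, $\kappa$, and $M$.

\begin{theorem}[Hellinger stability and uniqueness]\label{thm.hell}
Under Assumption \ref{ass.kern}, let $u$, $v$ be weak solutions to \eqref{1.eq} whose initial data $u_0$, $v_0$ satisfy Assumption \ref{ass.init}. Then, for a.e.\ $t\in(0,T)$,
\begin{align*}
  \mathcal H[u(t)|v(t)] + \frac{1}{16nM}\int_0^t\|\na(u-v)\|_1^2\dd s
  \le \exp\bigg(C\int_0^t(1+\mathcal I)\dd s\bigg)\mathcal H[u_0|v_0].
\end{align*}
In particular, $u_0=v_0$ implies $u=v$ a.e.
\end{theorem}

For the second statement, let $E(t)$ be the largest of the numbers $0$, $\int_{\T^d}u_i(t)\log u_i(t)\dx$, and $\int_{\T^d}v_i(t)\log v_i(t)\dx$, $i=1,\ldots,n$. Let $E_0$ be the same quantity for the initial data, and set $E_T=\operatorname{ess\,sup}_{0<t<T}E(t)$.

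\begin{theorem}[Weak--weak modulated stability]\label{thm.stab}
In the setting of Theorem \ref{thm.hell}, we have $E_T\le E_0+C\int_0^T\mathcal I\dd s$. For all $\lambda,c>0$ and a.e.\ $t\in(0,T)$,
\begin{align}\label{2.stab}
  \mathcal H[u(t)|v(t)] + \lambda\big|\mathcal P[u(t)-v(t)]\big|
  + c\int_0^t\big|\mathcal D[u-v]\big|\dd s \le C_T\mathcal H[u_0|v_0],
\end{align}
where
\begin{align*}
  C_T = C\big(1+c+\lambda(1+E_T)\big)
  \exp\bigg(C\int_0^T(1+\mathcal I)\dd s\bigg).
\end{align*}
If $K$ is positive semidefinite, then \eqref{1.stab} holds with the same constants.
\end{theorem}

Taking $\lambda=c=1$, we recover \cite[Theorem 5]{JNS26} in full, including the dependence of $C_T$ only on $T$, $d$, $n$, the masses, the kernel norms, and the entropy and Fisher bounds.

For example, let $G$ be the zero-mean Green function of $-\Delta$ on $\T^2$. Then $K_{ij}=\alpha_{ij}G$ satisfies Assumption \ref{ass.kern} for every real matrix $(\alpha_{ij})$. Hence, \eqref{2.stab} applies to the Poisson--Nernst--Planck system, where $\alpha_{ij}=z_iz_j$, and also to Keller--Segel systems, on any time interval on which both solutions have integrable Fisher information.

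\section{Preparations}\label{sec.prep}

\subsection{Basic functional inequalities}

We use two classical inequalities, in which $d\ge2$ and $C_d$ depends only on $d$. The first one is
\begin{align}\label{3.sob}
  \int_{\T^d}|k||f|\dx \le C_d\|k\|_{d,\infty}\|f\|_{W^{1,1}}
  \quad\mbox{for }k\in L^{d,\infty}(\T^d),\ f\in W^{1,1}(\T^d).
\end{align}
This is H\"older's inequality for the pair $L^{d,\infty}$, $L^{d/(d-1),1}$ \cite{ONe63}, followed by the Sobolev embedding $W^{1,1}\hookrightarrow L^{d/(d-1),1}$ \cite{Alv77}.

The second one is the John--Nirenberg inequality in the form of \cite[Theorem 7.21]{GiTr01}: If $Q=(0,1)^d$, and $g\in W^{1,1}(Q)$ has zero mean and satisfies $\int_{Q\cap B_R}|\na g|\dx\le\Lambda R^{d-1}$ for all balls $B_R$, then $\int_Q\exp(|g|/(C_d\Lambda))\dx\le C_d$. Under Assumption \ref{ass.kern}, every measurable set $S\subset Q$ satisfies
\begin{align*}
  \int_S|\na K_{ij}|\dx \le \int_0^\infty\min\{|S|,(\kappa/r)^d\}\dd r
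  = \frac{d\kappa}{d-1}|S|^{1-1/d}.
\end{align*}
Therefore, there is $\gamma>0$, depending only on $d$ and $\kappa$, such that
\begin{align}\label{3.exp}
  \int_{\T^d}e^{\gamma|K_{ij}|}\dx \le C_d.
\end{align}
This bound is needed only in Section \ref{sec.ener}.

\subsection{Endpoint estimates}

We apply \eqref{3.sob} to $\na K_{ij}(x-y)$, once in each variable.

\begin{lemma}[Two bounds for the drift field]\label{lem.drift}
Under Assumption \ref{ass.kern}, all $f\in W^{1,1}(\T^d;\R^n)$ and $0\le g\in W^{1,1}(\T^d)$ satisfy
\begin{align}
  \|\na p_i[f]\|_\infty &\le C\|\na f\|_1, \label{3.inf} \\
  \int_{\T^d}g|\na p_i[f]|\dx &\le C\|g\|_{W^{1,1}}\|f\|_1. \label{3.one}
\end{align}
\end{lemma}

\begin{proof}
Adding constants to the $f_j$ does not change either side of \eqref{3.inf}, so we may assume that they have zero mean. Then \eqref{3.inf} follows from \eqref{3.sob} with $k=\na K_{ij}(x-\cdot)$ and the Poincar\'e inequality. Next, for general $f$, Tonelli's theorem gives
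\begin{align*}
  \int_{\T^d}g|\na p_i[f]|\dx \le \sum_{j=1}^n\int_{\T^d}|f_j(y)|
  \int_{\T^d}|\na K_{ij}(x-y)|g(x)\dx\dd y,
\end{align*}
and the inner integral is at most $C_d\kappa\|g\|_{W^{1,1}}$ by \eqref{3.sob}.
\end{proof}

Let $u$, $v$ be weak solutions. Since $\na u_i=2\sqrt{u_i}\na\sqrt{u_i}$ and $u_i-v_i=(\sqrt{u_i}+\sqrt{v_i})(\sqrt{u_i}-\sqrt{v_i})$, the Cauchy--Schwarz inequality shows that, at a.e.\ time,
\begin{align}\label{3.elem}
  \big(\|\na u_i\|_1+\|\na v_i\|_1\big)^2 \le 8M\mathcal I, \qquad
  \|u-v\|_1^2 \le 4nM\mathcal H[u|v].
\end{align}
Together with \eqref{3.inf}, this gives
\begin{align}\label{3.drift}
  \|\na p_i[u]\|_\infty^2 + \|\na p_i[v]\|_\infty^2 \le C\mathcal I\in L^1(0,T).
\end{align}

\section{Stability of the Hellinger distance}\label{sec.hell}

\subsection{Linear equations}

In this subsection, $u$ and $v$ are scalar. They solve
\begin{align}\label{4.lin}
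  \pa_t u = \Delta u+\diver(ua), \qquad \pa_t v = \Delta v+\diver(vb)
\end{align}
in the sense of Definition \ref{def.sol}, with given measurable vector fields $a$, $b$ in place of the nonlocal drifts. The quantities $\mathcal H$, $\mathcal I$, and $M$ are defined as before, with $n=1$.

\begin{proposition}[Linear Hellinger and entropy estimates]\label{prop.lin}
Let $u_0$, $v_0$ satisfy Assumption \ref{ass.init}, and let $\beta:=\|a\|_\infty+\|b\|_\infty\in L^2(0,T)$. Then, for a.e.\ $t\in(0,T)$,
\begin{align}\label{4.H}
  \mathcal H[u(t)|v(t)] &+ \frac{1}{8M}\int_0^t\|\na(u-v)\|_1^2\dd s \\
  &\le \mathcal H[u_0|v_0] + \frac2M\int_0^t\mathcal I\,\mathcal H[u|v]\dd s
  + \frac14\int_0^t\int_{\T^d}\sqrt{uv}\,|a-b|^2\dx\dd s \nonumber
\end{align}
and
\begin{align}\label{4.E}
  \int_{\T^d}u(t)\log u(t)\dx \le \int_{\T^d}u_0\log u_0\dx
  + \frac M4\int_0^t\|a\|_\infty^2\dd s.
\end{align}
\end{proposition}

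\begin{proof}
\emph{Step 1: Mollification.} Let $\rho_\eps$ be the heat kernel on $\T^d$ at time $\eps$, where $\eps$ runs through a sequence tending to zero. It is smooth, strictly positive, and has unit mass. Set
\begin{align*}
  U = \rho_\eps*u, \quad V = \rho_\eps*v, \quad
  A = \frac{\rho_\eps*(ua)}{U}, \quad B = \frac{\rho_\eps*(vb)}{V}.
\end{align*}
The function $U$ is smooth in $x$, has the same mass as $u$, and satisfies $U\ge\|u_0\|_1\min\rho_\eps>0$. We test \eqref{4.lin} with $\psi(t)\rho_\eps(x-\cdot)$. As the fluxes are integrable, this shows that, after modification on a null set of times, $U,V:[0,T]\to C(\T^d)$ are absolutely continuous, start from $\rho_\eps*u_0$ and $\rho_\eps*v_0$, and solve
\begin{align*}
  \pa_t U = \diver\big(U(\na\log U+A)\big), \qquad
  \pa_t V = \diver\big(V(\na\log V+B)\big).
\end{align*}
Hence, the ordinary chain rule applies. Clearly, $|A|\le\|a\|_\infty$ and $|B|\le\|b\|_\infty$. By the Cauchy--Schwarz inequality,
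$|\na U|^2=4|\rho_\eps*(\sqrt u\na\sqrt u)|^2\le4U\,(\rho_\eps*|\na\sqrt u|^2)$, and likewise for $V$. Thus,
\begin{align}\label{4.I}
  \|\na\sqrt U\|_2^2 + \|\na\sqrt V\|_2^2 \le \mathcal I.
\end{align}

\emph{Step 2: The estimates for $U$ and $V$.} Let $L=\log(U/V)$ and $J=\int_{\T^d}\sqrt{UV}|\na L|^2\dx$. Conservation of mass, integration by parts, and Young's inequality give
\begin{align}\label{4.dH}
  \frac{\mathrm d}{\mathrm dt}\mathcal H[U|V]
  &= -\int_{\T^d}\big(e^{-L/2}\pa_tU+e^{L/2}\pa_tV\big)\dx \\
  &= -\frac12\int_{\T^d}\sqrt{UV}\,\na L\cdot(\na L+A-B)\dx \nonumber \\
  &\le -\frac J4 + \frac14\int_{\T^d}\sqrt{UV}\,|A-B|^2\dx. \nonumber
\end{align}
Identity \eqref{1.id} holds for $U$ and $V$, as one sees by inserting $\sqrt{UV}\na L=2(\sqrt V\na\sqrt U-\sqrt U\na\sqrt V)$. We apply the Cauchy--Schwarz inequality to both of its terms and use $\int_{\T^d}\sqrt{UV}\dx\le M$ and \eqref{4.I}:
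\begin{align*}
  \|\na(U-V)\|_1^2
  \le \Big(\sqrt{MJ}+2\sqrt{2\mathcal I\,\mathcal H[U|V]}\Big)^2
  \le 2MJ + 16\,\mathcal I\,\mathcal H[U|V].
\end{align*}
With this lower bound for $J$, inequality \eqref{4.dH} becomes
\begin{align}\label{4.Heps}
  \frac{\mathrm d}{\mathrm dt}\mathcal H[U|V] + \frac{1}{8M}\|\na(U-V)\|_1^2
  \le \frac2M\mathcal I\,\mathcal H[U|V]
  + \frac14\int_{\T^d}\sqrt{UV}\,|A-B|^2\dx.
\end{align}
For the entropy, Young's inequality gives
\begin{align}\label{4.Eeps}
  \frac{\mathrm d}{\mathrm dt}\int_{\T^d}U\log U\dx
  = -\int_{\T^d}U\na\log U\cdot(\na\log U+A)\dx \le \frac M4\|a\|_\infty^2.
\end{align}

\emph{Step 3: The limit $\eps\to0$.} At a.e.\ fixed time, $U\to u$ in $W^{1,1}(\T^d)$ and $UA\to ua$ in $L^1(\T^d)$. Moreover, $\sqrt U\to\sqrt u$ in $L^2(\T^d)$, also at $t=0$, because $(\sqrt U-\sqrt u)^2\le|U-u|$. The same holds for $V$. Consequently, $\mathcal H[U|V]\to\mathcal H[u|v]$, $\sqrt{UV}\to\sqrt{uv}$ in $L^1(\T^d)$, and $A-B\to a-b$ in measure on $\{uv>0\}$. Since $|A-B|\le\beta$, dominated convergence yields
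\begin{align*}
  \int_{\T^d}\sqrt{UV}\,|A-B|^2\dx
  = \int_{\T^d}\sqrt{uv}\,|A-B|^2\dx + o(1)
  \to \int_{\T^d}\sqrt{uv}\,|a-b|^2\dx.
\end{align*}
The three undifferentiated terms in \eqref{4.Heps} are bounded by the integrable functions $\mathcal I$, $4\mathcal I$, and $M\beta^2/4$, respectively. Thus, we may integrate \eqref{4.Heps} over $(0,t)$ and pass to the limit, which proves \eqref{4.H}. To obtain \eqref{4.E}, we integrate \eqref{4.Eeps}. At time zero, Jensen's inequality gives $\int_{\T^d}U(0)\log U(0)\dx\le\int_{\T^d}u_0\log u_0\dx$. At time $t$, Fatou's lemma applies along an a.e.\ convergent subsequence, since $U\log U\ge-1/e$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.hell}}

Let $w=u-v$ and abbreviate $\mathcal H=\mathcal H[u|v]$. By \eqref{3.drift}, Proposition \ref{prop.lin} applies to $u_i$ and $v_i$ with $a=\na p_i[u]$ and $b=\na p_i[v]$. We sum \eqref{4.H} over $i$ and use $\|\na w\|_1^2\le n\sum_i\|\na w_i\|_1^2$:
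\begin{align}\label{4.sum}
  \mathcal H(t) + \frac{1}{8nM}\int_0^t\|\na w\|_1^2\dd s
  \le \mathcal H[u_0|v_0] + \int_0^t\Big(\frac2M\mathcal I\,\mathcal H+\mathcal R\Big)\dd s,
\end{align}
where $\mathcal R=\frac14\sum_i\int_{\T^d}\sqrt{u_iv_i}\,|\na p_i[w]|^2\dx$. We estimate one factor $\na p_i[w]$ by \eqref{3.inf} and the other by \eqref{3.one} with $g=u_i+v_i$. By \eqref{3.elem} and Young's inequality,
\begin{align*}
  \mathcal R &\le \sum_{i=1}^n\|\na p_i[w]\|_\infty
  \int_{\T^d}(u_i+v_i)|\na p_i[w]|\dx
  \le C\|\na w\|_1(1+\mathcal I)^{1/2}\|w\|_1 \\
  &\le \frac{1}{16nM}\|\na w\|_1^2 + C(1+\mathcal I)\mathcal H.
\end{align*}
The first term is integrable in time by \eqref{3.elem}, so it can be absorbed in \eqref{4.sum}. For a.e.\ $t$, we arrive at
\begin{align*}
  \mathcal H(t) + \frac{1}{16nM}\int_0^t\|\na w\|_1^2\dd s
  \le Y(t) := \mathcal H[u_0|v_0] + C\int_0^t(1+\mathcal I)\mathcal H\dd s.
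\end{align*}
Since $\mathcal H$ is bounded, $Y$ is absolutely continuous, and $Y'\le C(1+\mathcal I)Y$ a.e. The theorem follows from Gronwall's lemma. \qed

\section{Interaction energy and modulated stability}\label{sec.ener}

It remains to bound $\mathcal P$ and $\mathcal D$ by the two quantities controlled in Theorem \ref{thm.hell}.

\subsection{A fixed-time estimate}

The following lemma does not involve the equation.

\begin{lemma}[Hellinger control of the interaction energy]\label{lem.P}
Under Assumption \ref{ass.kern}, let $u_i,v_i\in L^1(\T^d)$ be nonnegative, with $\int_{\T^d}u_i\log u_i\dx\le E$ and $\int_{\T^d}v_i\log v_i\dx\le E$ for some $E\ge0$ and all $i$. Then the double integrals defining $\mathcal P[u-v]$ converge absolutely, and
\begin{align*}
  |\mathcal P[u-v]| \le C(1+E)\mathcal H[u|v].
\end{align*}
If $K$ is positive semidefinite, then $\mathcal P[u-v]\ge0$.
\end{lemma}

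\begin{proof}
Let $f$ be a component of $u$ or $v$. We use $rs\le e^r+s\log s$, valid for $r,s\ge0$, with $r=\gamma|K_{ij}(x-y)|$ and $s=f(y)$. By \eqref{3.exp},
\begin{align}\label{5.pot}
  \sup_{x\in\T^d}\int_{\T^d}|K_{ij}(x-y)|f(y)\dd y \le \frac{C_d+E}{\gamma},
\end{align}
and the same bound holds with $K_{ij}(y-x)$ in place of $K_{ij}(x-y)$. Write $w_i=u_i-v_i=h_i\sigma_i$, where $h_i=\sqrt{u_i}-\sqrt{v_i}$ and $\sigma_i=\sqrt{u_i}+\sqrt{v_i}$. Since $\sigma_i^2\le2(u_i+v_i)$,
\begin{align*}
  |w_i(x)w_j(y)| &= |h_i(x)\sigma_j(y)|\,|h_j(y)\sigma_i(x)| \\
  &\le h_i(x)^2(u_j+v_j)(y) + h_j(y)^2(u_i+v_i)(x).
\end{align*}
We multiply by $|K_{ij}(x-y)|$ and integrate, applying \eqref{5.pot} to the $y$-integral in the first term and to the $x$-integral in the second:
\begin{align*}
  \int_{\T^d}\int_{\T^d}|K_{ij}(x-y)w_i(x)w_j(y)|\dx\dd y
  \le C(1+E)\big(\|h_i\|_2^2+\|h_j\|_2^2\big).
\end{align*}
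Summation over $i,j$ proves the estimate. By dominated convergence, $\mathcal P[w]$ is the limit as $N\to\infty$ of $\mathcal P[w^N]$, where $w_i^N=w_i\mathbf 1_{\{|w_i|\le N\}}\in L^2(\T^d)$. This gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm.stab}}

The bound for $E_T$ follows from \eqref{4.E}, applied to each $u_i$ and $v_i$, and \eqref{3.drift}. By Lemma \ref{lem.P} and \eqref{3.inf}, at a.e.\ time,
\begin{align*}
  |\mathcal P[u-v]| \le C(1+E_T)\mathcal H[u|v], \qquad
  |\mathcal D[u-v]| \le C\|\na(u-v)\|_1^2.
\end{align*}
Hence, Theorem \ref{thm.hell} implies \eqref{2.stab}. If $K$ is positive semidefinite, Lemma \ref{lem.P} shows that $\mathcal P[u_0-v_0]\ge0$. Then $\mathcal H[u_0|v_0]\le\mathcal M_\lambda[u_0|v_0]$, and \eqref{1.stab} follows from \eqref{2.stab}. \qed

\end{document}
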